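\documentclass[12pt, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\str}{\operatorname{str}}

\title[Contact sectors and elliptic genera]{Contact sectors of the log chiral de Rham complex and elliptic genera of open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a simple normal crossings divisor on a smooth variety $X$. We realise Bouaziz's sheaf $\Omega^{ch}_X(\log D)$ as the degree $0$ part of a sheaf of vertex superalgebras graded by orders of contact with $D$. For projective $X$, the character of its cohomology is the Borisov--Libgober elliptic genus of the pair, with variable coefficients. A topological structure inducing the standard gradings exists exactly when $c_1(X\setminus D)$ vanishes rationally. For klt Calabi--Yau data the resulting character transforms as a Jacobi form and is independent of the compactification. We also prove that a log Chern number depending only on $X\setminus D$ comes from the $\chi_y$ genus, even if only log Calabi--Yau pairs are allowed.
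\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns sheaves of vertex algebras attached to a \emph{log pair} $(X,D)$, that is, a connected smooth complex variety of dimension $d$ with a simple normal crossings divisor $D=D_1+\dots+D_r$. We write $X^*=X\setminus D$, and call the pair \emph{log CY} if $K_X+D\sim0$. A \emph{compactification} of $X^*$ will always be a projective log pair.

\subsection{The story so far}
The chiral de Rham complex $\Omega^{ch}_X$ of Malikov, Schechtman and Vaintrob \cite{MSV} has a topological (twisted $\mathcal N=2$) structure when $X$ is Calabi--Yau. For projective $X$ the character of its cohomology is the elliptic genus \cite{BL1}.

Bouaziz \cite{Bou} constructs a version $\Omega^{ch}_X(\log D)$ for log pairs. He shows that a volume form on $X^*$ gives it a topological structure, and that for log CY pairs its character $\Ell_{X,D}(q,y)$ obeys the elliptic transformation law in $y$. He also points out two limitations. The character depends on the compactification, so it is not an elliptic genus of $X^*$. Further, it differs from the elliptic genus of pairs of Borisov and Libgober \cite{BL2}, for which a realisation by a sheaf of $\mathcal N=2$ vertex algebras is missing. Both problems go back to \cite{BL3}, whose authors ask for an elliptic genus of quasi-projective manifolds, and for a natural vector space whose graded dimension is the elliptic genus of a klt pair.

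\subsection{The geometric idea}
Near $D_j=\{x=0\}$, a loop in $X^*$ has the form $x(z)=z^n\cdot(\text{unit})$. The sheaf $\Omega^{ch}_X(\log D)$ only sees $n=0$, because the residue of $\partial x/x$ acts on it by zero. We add a sector for every $n\in\Z$. Locally the sectors are taken from the lattice vertex algebra which Borisov \cite{Bor} uses for toric varieties. Its conformal weights are unbounded below, so we keep only two opposite quadrants of the lattice, one of them with reversed parity. The result is still a vertex algebra, and it is small enough to be acted on by all coordinate changes preserving $D$.

\subsection{Results}
For $n\in\Z^r$ put $Z_n=\bigcap_{n_j\ne0}D_j$, with $Z_0=X$. By a \emph{log connection} we mean a flat connection $\nabla$ on $K_X(D)$ with logarithmic poles along $D$. Its \emph{exponents} are $\ell_j=-\operatorname{Res}_{D_j}\nabla$. A volume form $\omega$ on $X^*$ is flat for a unique log connection, and then $\ell_j=1+\operatorname{ord}_{D_j}\omega$. In section 3 we prove the following.

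\begin{theorem}\label{A}
Let $(X,D)$ be a log pair.
\begin{enumerate}
\item There is a canonical sheaf of vertex superalgebras $\cA_{X,D}=\bigoplus_{n\in\Z^r}\cA_n$, with $\cA_0=\Omega^{ch}_X(\log D)$ and $\cA_n$ supported on $Z_n$. It is graded by fermion number $F$ and by a non-negative conformal weight. Its weight $0$ part is $\bigoplus_{n\in\Z_{\ge0}^r}\Omega_X(\log D)|_{Z_n}$.
\item A log connection gives $\cA_0$, and so $\cA_{X,D}$, a topological structure of rank $d$. The operator $L_0$ is the conformal weight, and $J_0=F+\sum_j\ell_jn_j$ on $\cA_n$.
\item Conversely, if $\cA_0$ has a topological structure whose $L_0$ and $J_0$ are conformal weight and fermion number, then a log connection exists. For projective $X$ this happens if and only if $c_1(X^*)=0$ in $H^2(X^*,\Q)$.
\end{enumerate}
\end{theorem}

Suppose now that $X$ is projective, and let $\lambda_i$ be the Chern roots of $T_X$. Put $\cH_n=H^*(X,\cA_n)$, with cohomological degree counted in the parity, and
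$$\mathcal Z_{X,D}(q,y,w)=\sum_{n\in\Z^r}w^n\str_{\cH_n}\big(q^{L_0}y^F\big).$$
We write $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$ and $\vartheta(y)=\prod_{k\ge1}(1-q^{k-1}y)(1-q^ky^{-1})$. A log connection has logarithmic poles on every compactification of $X^*$. We call it \emph{non-resonant} if none of its exponents vanishes on any of them. This holds as soon as the exponents are positive on one compactification. Section 4 gives the following.

\begin{theorem}\label{B}
Let $(X,D)$ be a projective log pair.
\begin{enumerate}
\item Expanding in the region $|q|<|w_j|<1$, we have
$$\mathcal Z_{X,D}=\int_X\prod_{i=1}^d\frac{\lambda_i\,\vartheta(ye^{-\lambda_i})}{\vartheta(e^{-\lambda_i})}\prod_{j=1}^r\frac{\vartheta(y)\,\vartheta(w_je^{-D_j})}{\vartheta(ye^{-D_j})\,\vartheta(w_j)}.$$
\item For any positive rationals $\ell_j$, the joint eigenspaces of $L_0$ and $F+\sum\ell_jn_j$ on $H^*(X,\cA_{X,D})$ are finite dimensional. The graded superdimension, times $y^{-d/2}$, is the Borisov--Libgober genus of the klt pair $(X,\sum(1-\ell_j)D_j)$.
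\item For a log connection with non-zero exponents, form the topological character $\Ell(X,D,\nabla)=y^{-d/2}\mathcal Z_{X,D}(q,y,y^{\ell_1},\dots,y^{\ell_r})$, continued meromorphically by \textup{(1)}. If the $\ell_j$ are rational with common denominator $N$, it transforms as a Jacobi form of weight $0$ and index $d/2$ for $SL_2(\Z)\ltimes(N\Z)^2$. If $\nabla$ is non-resonant, it depends only on $(X^*,\nabla)$.
\end{enumerate}
\end{theorem}

Part (2) covers singular klt pairs through a log resolution. The modularity and blow-up invariance of the \emph{integral} are theorems of \cite{BL2}. What is new is that this integral is a character. Bouaziz's $\Ell_{X,D}$ is its constant term in $w$.

One would like to dispense with $\nabla$, or at least to allow the exponents $\ell=0$ of a log CY pair, where the integral can have poles. In section 5 we show that no formula in characteristic classes does either. A \emph{log Chern number} is the integral over $X$ of a fixed rational polynomial in the Chern classes of $T_X$ and $T_X(-\log D)$. Examples are the coefficients of $\Ell_{X,D}$ and the numbers $\chi^p=\chi(X,\Omega^p_X(\log D))$. The latter depend only on $X^*$ by \cite{Del}.

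\begin{theorem}\label{C}
Consider projective log pairs of dimension $d$.
\begin{enumerate}
\item A log Chern number depends only on $X^*$ if and only if it is a linear combination of the $\chi^p$.
\item The same holds for log Chern numbers regarded as functions on log CY pairs alone.
\item On log CY pairs, $\Ell_{X,D}$ depends only on $X^*$ if and only if $d\le3$.
\end{enumerate}
\end{theorem}

In high dimension the elliptic genus of compact Calabi--Yau manifolds is not determined by $\chi_y$ \cite{BL1}. So it has no extension to open log CY varieties by log Chern numbers.

\begin{remark}
The invariance in Theorem \ref{B} is proved for the character, not for the cohomology itself. We also do not decide whether a resonant $\nabla$ has the same character on two compactifications which both have non-zero exponents.
\end{remark}

\begin{remark}
That $c_1$ obstructs the topological structure for $D=\emptyset$ is already indicated in \cite{MSV}. The weight $0$ part of $\cA_{X,D}$ should be compared with the log cohomology ring of Ganatra and Pomerleano \cite{GP}. The cobordism method of section 5 follows Totaro \cite{Tot}. A different cobordism ring of log pairs, defined by degenerations, is studied in \cite{Guz}.
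\end{remark}

\section{The log chiral de Rham complex}

\subsection{Vertex algebra conventions}
Our reference for vertex algebras is \cite{Kac}. In local coordinates $\Omega^{ch}_X$ is generated by even fields $\gamma^i,\beta_i$ and odd fields $c^i,b_i$. We take the signs of \cite{MSV}, so that $(\beta_i)_{(0)}\gamma^j=(b_i)_{(0)}c^j=\delta_i^j$. With summation understood, the vectors
$$L=\partial\gamma^i\beta_i+\partial c^ib_i,\quad J=c^ib_i,\quad Q=\beta_ic^i,\quad G=\partial\gamma^ib_i$$
satisfy the relations \cite[(2.1)]{MSV} which define a topological structure of rank $d$. By \cite[Theorem 4.2]{MSV}, a coordinate change with Jacobian $f=\det(\partial\tilde\gamma/\partial\gamma)$ gives
\begin{equation}\label{msv}
\tilde L=L,\quad\tilde G=G,\quad\tilde J=J+\partial\log f,\quad\tilde Q=Q-\partial(d\log f).
\end{equation}
In particular $Q_0$ is canonical. A one-form $\alpha$ and a vector field $v$ therefore define sections
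$$a(\alpha)=\alpha_i\partial\gamma^i,\quad\phi(\alpha)=\alpha_ic^i,\quad\psi(v)=v^ib_i,\quad p(v)=Q_0\psi(v)$$
which do not depend on coordinates. The derivation $p(v)_{(0)}$ commutes with $\partial$ and $Q_0$, acts on functions as $v$, and sends $\psi(v')$ to $\psi([v,v'])$. It thus acts on all four families by Lie derivative. In particular
\begin{equation}\label{lie}
p(v)_{(0)}p(v')=p([v,v']).
\end{equation}

\subsection{Logarithmic charts}
A \emph{chart} is an affine open $W\subset X$ with \'etale coordinates $x^1,\dots,x^d$, such that each $D_j$ meeting $W$ is cut out by one coordinate and the remaining coordinates are units. Charts cover $X$. Put $\xi_i=x^i\partial/\partial x^i$ and
$$a^i=a(d\log x^i),\quad\phi^i=\phi(d\log x^i),\quad\psi_i=\psi(\xi_i),\quad p_i=p(\xi_i).$$
These are the fields $\partial\gamma,c,b,\beta$ for the coordinates $\log x^i$. For each index, the non-zero brackets of their modes are $[p_k,a_{-k}]=k$ and $[\psi_k,\phi_{-k}]=1$. Let $\cF$ be the Fock space freely generated by $a_{-k},p_{-k},\psi_{-k},\phi_{1-k}$ with $k\ge1$. The sheaf of \cite{Bou} is the subsheaf of the direct image of $\Omega^{ch}_{X^*}$ given by
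\begin{equation}\label{zero}
\Omega^{ch}_X(\log D)(W)=\cO(W)\otimes\cF^{\otimes d},
\end{equation}
with Fock modes applied to functions. Here $p_{i,0}=\xi_i$ and $a^i_0=0$. In a boundary direction \cite{Bou} uses the generator $\gamma\beta$ where we use $p$. This gives the same algebra, as $p=\gamma\beta+\phi\psi+a$.

For a vector bundle $\mathcal E$ we use the usual notation
$$\Ell(\mathcal E)=\bigotimes_{k\ge1}\wedge_{-yq^{k-1}}\mathcal E\otimes\wedge_{-y^{-1}q^k}\mathcal E^*\otimes\operatorname{Sym}_{q^k}\mathcal E\otimes\operatorname{Sym}_{q^k}\mathcal E^*.$$
The character of \cite{Bou} is $\Ell_{X,D}=\chi\big(X,\Ell(\Omega^1_X(\log D))\big)$.

\section{The contact sectors}

\subsection{Formal local models}
Consider the vertex algebra of the lattice $\Z^2$ with pairing $mn'+nm'$, tensored with the fermions $\phi,\psi$, as in \cite[\S6]{Bor}. Its underlying space is $\C[x^{\pm1},\e^{\pm1}]\otimes\cF$. On $x^m\e^n\otimes\cF$ we have $p_0=m$ and $a_0=n$. For the conformal vector $ap+\partial\phi\,\psi$, the weight of $x^m\e^n$ is $mn$. The field of $x^m\e^n$ acts on $x^{m'}\e^{n'}\otimes\cF$ by
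\begin{equation}\label{vo}
(-1)^{nm'}z^{mn'+nm'}x^m\e^n\exp\Big(\sum_{k>0}\frac{ma_{-k}+np_{-k}}kz^k\Big)\exp\Big(-\sum_{k>0}\frac{ma_k+np_k}kz^{-k}\Big).
\end{equation}
For $n=n'=0$ this is Taylor's formula \cite[(3.4)]{MSV} in the coordinate $\log x$.

Let $S=H^*(\mathbf A^2\setminus0,\cO)$, a $\Z^2$-graded supercommutative ring. Its piece $S_{m,n}$ is an even line if $m,n\ge0$, an odd line if $m,n<0$, and zero otherwise. We regard $S$ as a vertex superalgebra with $\partial=0$.

\begin{definition}
Let $V=\bigoplus_{m,n}S_{m,n}\otimes x^m\e^n\otimes\cF$, a vertex subalgebra of the tensor product of $S$ with the lattice algebra. For $s\le d$, let $V_{d,s}$ be the tensor product of $s$ copies of $V$ and $d-s$ copies of the $bc\beta\gamma$ system $\C[t]\otimes\cF$.
\end{definition}

We keep the notation $x^m\e^n$ for the monomials of $V$. The algebra $V_{d,s}$ is graded by the \emph{sector} $n\in\Z^s$, by fermion number (carried by the Fock spaces) and by conformal weight. The weight is non-negative because $m_in_i\ge0$. We also give $V_{d,s}$ a \emph{degree}, namely $2\sum_im_i$ plus the number of $\gamma,c$ modes minus the number of $\beta,b$ modes in the last $d-s$ factors. All products are homogeneous for it.

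In a fixed sector and weight, the degree is bounded below and each graded piece is finite dimensional. Indeed $m_i<0$ forces $n_i<0$, and then $|m_i|$ is at most the weight. Let $\widehat V$ be the direct sum, over sectors and weights, of the completions by degree. The lower bound implies that all products extend continuously to $\widehat V$. As weights are non-negative, each instance of Borcherds' identity is a finite sum, and so holds by continuity. Thus $\widehat V$ is a vertex superalgebra. Its sector $0$ is the formal log chiral de Rham complex $\C[[x,t]]\otimes\cF^{\otimes d}$.

\begin{lemma}\label{action}
The group $\mathsf G$ of automorphisms of $\C[[x,t]]$ preserving each ideal $(x^i)$, $i\le s$, acts on $\widehat V$ by vertex automorphisms. The action preserves sector, weight and fermion number. On sector $0$ it is the usual action by coordinate changes.
\end{lemma}

\begin{proof}
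Give $x^i$ degree $2$ and $t^j$ degree $1$. Then $\mathsf G$ preserves the degree filtration and equals $\mathsf H\ltimes\exp\mathfrak g_+$. Here $\mathsf H=(\C^*)^s\times GL_{d-s}$, and $\mathfrak g_+$ consists of the formal log vector fields all of whose terms have positive degree.

Let $(\C^*)^s$ act on $\widehat V$ with weight $m$, and let $GL_{d-s}$ act linearly on the $bc\beta\gamma$ fields. For $v\in\mathfrak g_+$ let $\rho(v)=p(v)_{(0)}$, which is now a derivation of all of $\widehat V$. By \eqref{lie} and the commutator formula, $\rho$ is a Lie algebra homomorphism. It is $\mathsf H$-equivariant and raises degree. So it exponentiates, and we obtain an action of $\mathsf G$. The gradings are preserved because $p(v)$ has sector $0$, weight $1$ and fermion number $0$.

Sector $0$ is generated by functions and the sections $a(\alpha),\phi(\alpha),\psi(v),p(v)$ with $\alpha,v$ logarithmic. Both our action and the usual one transform these through their arguments, so the two agree.
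\end{proof}

\subsection{Globalisation}
Let $P\in X$ lie on $s$ components of $D$. The formal coordinate systems at $P$ in which $x^1,\dots,x^s$ cut out these components, in order, form a $\mathsf G$-torsor. Twisting $\widehat V$ by it gives a canonical vertex superalgebra $\widehat V_P$. We grade it by $\Z^r$, with sector $n$ equal to zero unless $P\in Z_n$. Our sheaf will be a subsheaf of $W\mapsto\prod_{P\in W}\widehat V_P$.

Fix a chart $W$, and index the components meeting $W$ by their coordinates. Given $n$, put $I=\{i:n_i\ne0\}$ and $Z=Z_n\cap W$. Let $M_n$ be the span of the monomials $\prod_{i\in I}(x^i)^{m_i}\e_i^{n_i}$ with all $S_{m_i,n_i}\ne0$. Its weight spaces are finite dimensional. Set
$$\cA_n(W)=\cO(Z)\otimes M_n\otimes\cF^{\otimes d},$$
read as zero if $Z$ is empty. At $P\in Z$ the chart gives formal coordinates: $x^i$ when $x^i(P)=0$, and $t^i=\log(x^i/x^i(P))$ otherwise. They identify sector $n$ of $\widehat V_P$ with $\widehat\cO_{Z,P}\otimes M_n\otimes\cF^{\otimes d}$. So Taylor expansion embeds $\cA_n(W)$ in $\prod_P\widehat V_P$.

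\begin{lemma}\label{closed}
The space $\bigoplus_n\cA_n(W)$ is closed under the vertex operations.
\end{lemma}

\begin{proof}
The modes of $a^i,p_i,\phi^i,\psi_i$ preserve this space, since $a^i_0=n_i$ and $p_{i,0}=\xi_i$. By the iterate formula, it remains to apply the field of $f\in\cO(Z)\otimes M_n$ to an element $g\otimes u$ of $\cA_{n'}(W)$, where $u\in\cF^{\otimes d}$.

Let $K$ be the union of the supports of $n$ and $n'$. If $n_i=-n_i'\ne0$ for some $i$, the product is zero, because $S_{m,0}$ has no odd part. Otherwise $n+n'$ has support $K$, so $Z_{n+n'}=Z_n\cap Z_{n'}$. Use the chart to expand $f$ and $g$ in the $x^i$ with $i\in K$. The coefficients are regular on $Z_{n+n'}\cap W$.

At every point of this set, the product is given by the $d$-variable form of \eqref{vo}, with $m_i$ replaced by $\xi_i$ acting on $f$ when $i\notin K$. In the directions $t^i$ this is Taylor's formula. The sign and the leading power of $z$ involve only indices in $K$. The exponents occurring in $f$ and $g$ are bounded below, while those of the result are bounded in terms of its weight. Hence finitely many terms of the expansions contribute to a given mode. Each contributes a finite sum of products of derivatives of their coefficients, by a formula independent of the point. The result therefore lies in $\cA_{n+n'}(W)$.
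\end{proof}

\begin{lemma}\label{glue}
The image of $\cA_n(W)$ in $\prod_P\widehat V_P$ does not depend on the coordinates. The resulting sheaf $\cA_n$ has a filtration, finite in each weight, whose quotients are vector bundles on $Z_n$. Counted with parity, weight and fermion number, their total class in $K(Z_n)$ is
\begin{equation}\label{class}
(-1)^{\#\{i:\,n_i<0\}}\sum_mq^{m\cdot n}\,\cO\Big(-\sum_{i\in I}m_iD_i\Big)\otimes\Ell\big(\Omega^1_X(\log D)\big)\Big|_{Z_n},
\end{equation}
where $m$ runs over the exponents of $M_n$.
\end{lemma}

\begin{proof}
Let $D'$ be the divisor cut on $Z$ by the components outside $I$. By \eqref{zero},
$$\cA_n(W)=\Omega^{ch}_Z(\log D')(Z)\otimes M_n\otimes\cF^{\otimes I}.$$
On the first factor, let $\nu$ be the number of $a,\phi$ modes minus the number of $p,\psi$ modes. Put $|m|=\sum_{i\in I}m_i$. Both numbers are bounded in each weight. We use the decreasing filtration by the lexicographic order on $(|m|,\nu)$.

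A chart identifies the completion of $\cO(W)$ along $Z$ with $\cO(Z)[[x^i:i\in I]]$. So two charts differ by a change of chart on $Z$ and an automorphism $g$ of this ring. The latter is the identity modulo $(x^i)_{i\in I}$ and preserves the ideal of each component of $D$. Its associated graded is an $\cO(Z)$-linear map $g_0:x^i\mapsto u_ix^i$ with $u_i\in\cO(Z)^\times$. Thus $g=g_0\exp v$ with $v=\sum_{k\ge1}v_k$, where $v_k$ is a log vector field on $Z\times\mathbf A^I$, homogeneous of degree $k$ in the $x^i$, $i\in I$. We check that each of the three factors acts through Lemma \ref{action} by a regular formula independent of $P$.

\emph{A change of chart on $Z$} acts on the first tensor factor in the usual way. By \eqref{vo}, the field of a function is multiplication by that function plus terms raising $\nu$. So the modes of $a(\alpha),\phi(\alpha)$ change $\nu$ by at least $1$, and those of $p(v),\psi(v)$ by at least $-1$. In each case the leading term is the combination of Fock modes whose coefficients are the components of $\alpha$ or $v$. Hence the filtration is preserved, and the associated graded of the first factor transforms as $\Ell(\Omega^1_Z(\log D'))$.

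\emph{The factor $\exp v$.} The operator $\rho(v_k)$ preserves $\cA_n(W)$, by Lemma \ref{closed} applied to $Z\times\mathbf A^I$. It raises $|m|$ by $k$. So $\exp\rho(v)$ is a finite sum in each weight, and is the identity on the associated graded.

\emph{The factor $g_0$.} At $P$ write $u_i=u_i(P)e^{h_i}$ with $h_i(P)=0$. Then $g_0$ is the product of an element of $\mathsf H$ and $\exp\sum h_i\xi_i$. We have $p(h_i\xi_i)=h_ip_i+\phi(dh_i)\psi_i$, where $h_i$ and $p_i$ belong to different tensor factors. Therefore
$$\rho\Big(\sum_{i\in I}h_i\xi_i\Big)=\sum_{i\in I}m_ih_i+\mathsf N,$$
where $\mathsf N$ is $\widehat\cO_{Z,P}$-linear, preserves $m$ and raises $\nu$. The matrix entries of $\mathsf N$ are linear in the derivatives $\xi_{j_1}\cdots\xi_{j_k}\log u_i$ with $k\ge1$, which are regular on $Z$. The two summands commute, and $\mathsf N$ is nilpotent in each weight. So $g_0$ acts by the regular operator $\prod u_i^{m_i}\exp\mathsf N$. On the associated graded this is the transition function of $\cO(-\sum m_iD_i)|_Z$.

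This proves independence of the chart. Formula \eqref{class} follows, since $\Omega^1_X(\log D)|_Z$ is an extension of $\cO_Z^I$ by $\Omega^1_Z(\log D')$, and $\cF^{\otimes I}$ has character $\Ell(\cO^I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
By the two lemmas, $\cA_{X,D}=\bigoplus\cA_n$ is a sheaf of vertex superalgebras. By \eqref{zero} and Lemma \ref{action}, $\cA_0=\Omega^{ch}_X(\log D)$. Weight $0$ occurs in $\cA_n$ only if $n\ge0$, and then only for $m=0$. The vector $\e^n=\prod\e_i^{n_i}$ is fixed by all three kinds of transition, because $|m|=\nu=0$ in weight $0$ and fermion number $0$. So $\omega\mapsto\omega_{(-1)}\e^n$ identifies $\Omega_X(\log D)|_{Z_n}$ with the weight $0$ part.
\end{proof}

\subsection{Topological symmetry}
For a chart, put $\omega_x=\bigwedge_id\log x^i$ and
$$L=a^ip_i+\partial\phi^i\psi_i,\quad J_x=\phi^i\psi_i,\quad Q_x=p_i\phi^i,\quad G=a^i\psi_i.$$
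These sections of $\cA_0$ transform by \eqref{msv}, with $f$ the unit $\omega_{\tilde x}/\omega_x$. Writing $\nabla\omega_x=-\alpha_x\otimes\omega_x$, a log connection is the same as a family of closed log one-forms with $\alpha_{\tilde x}=\alpha_x-d\log f$. The exponents are the residues of $\alpha_x$.

\begin{proof}[Proof of Theorem \ref{A}(2) and (3)]
Given $\nabla$, the sections
$$L,\qquad G,\qquad J=J_x+a(\alpha_x),\qquad Q=Q_x-\partial\phi(\alpha_x)$$
are global by \eqref{msv}. At a point of $X^*$, choose formal coordinates whose volume form is flat. Our sections are the standard ones for these coordinates, so they satisfy the required relations there. The relations then hold everywhere, since a section of $\cA_0$ is determined by its expansion at one point. Formally at any $P$ we have $\alpha_x=\sum\ell_i\,d\log x^i+dh$, summed over the components through $P$. Hence $a(\alpha_x)=\sum\ell_ia^i+\partial h$ has zero mode $\sum\ell_in_i$. This proves (2).

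Conversely, let $J'$ be the current of a topological structure as in (3). It has weight $1$ and fermion number $0$. So in a chart
$$\eta:=J'-J_x=A^ip_i+B^i\psi_i+a(\alpha_x),$$
with functions $A^i$ and log one-forms $B^i,\alpha_x$. By hypothesis $\eta_{(0)}=0$. Applying $\eta_{(0)}$ to $x^i$ and $\phi^i$ gives $A^i=B^i=0$. Skew-symmetry and Cartan's formula now give
$$0=\eta_{(0)}p_i=-a(\operatorname{Lie}_{\xi_i}\alpha_x)+\partial\big(\alpha_x(\xi_i)\big)=-a(\iota_{\xi_i}d\alpha_x).$$
Thus $\alpha_x$ is closed. Since $J'$ is global, \eqref{msv} shows that the $\alpha_x$ define a log connection.

Finally let $X$ be projective. For a log connection the residue formula reads
\begin{equation}\label{res}
c_1(K_X+D)=\sum\ell_j[D_j],
\end{equation}
so $c_1(X^*)=0$. Conversely, the kernel of $H^2(X,\Q)\to H^2(X^*,\Q)$ is spanned by the $[D_j]$. So $c_1(X^*)=0$ implies \eqref{res} for some rational $\ell_j$. For any such $\ell_j$ and sufficiently divisible $N$, the line bundle $\cO(N(K_X+D-\sum\ell_jD_j))$ lies in $\operatorname{Pic}^0X$ and has a flat connection. This induces a flat logarithmic connection on $K_X(D)^{\otimes N}$, and hence one on $K_X(D)$, with exponents $\ell_j$.
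\end{proof}

In particular, every rational boundary with $K_X+\sum(1-\ell_j)D_j$ numerically trivial comes from a log connection.

\section{Character of cohomology}

In this section $X$ is projective. We first state what we need from \cite[\S3]{BL2}. Let $\mathsf E(X,D,\ell)$ be $y^{-d/2}$ times the integral of Theorem \ref{B}(1) at $w_j=y^{\ell_j}$, where all $\ell_j\ne0$. This is the Borisov--Libgober genus of $(X,\sum(1-\ell_j)D_j)$ as normalised in \cite{BL3}. It equals that of \cite{BL2} times $(2\pi i\,\theta(-z)/\theta'(0))^d$, where $\theta$ is Jacobi's odd theta function. For rational $\ell$ it has the following properties.
\begin{itemize}
\item[(a)] If \eqref{res} holds, it obeys the Jacobi transformation laws of Theorem \ref{B}(3).
\item[(b)] It is unchanged by blowing up a smooth centre $C$ having normal crossings with $D$. Here the exceptional divisor is given the exponent $\operatorname{codim}C+\sum_{D_j\supset C}(\ell_j-1)$, which must be non-zero.
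\end{itemize}
Property (b) extends to complex $\ell$, being an identity between meromorphic functions of $\ell$.

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{glue}, each $\cH_n$ has finite dimensional weight spaces. Put $u_j=[\cO(-D_j)]$, so that $[\cO_{Z_n}]=\prod_{n_j\ne0}(1-u_j)$. The $q$-expansion of $1/(1-q^nu)$ is $\sum_{m\ge0}q^{mn}u^m$ for $n>0$, and $-\sum_{m<0}q^{mn}u^m$ for $n<0$. So \eqref{class} gives
$$\str_{\cH_n}\big(q^{L_0}y^F\big)=\chi\Big(X,\ \Ell\big(\Omega^1_X(\log D)\big)\prod_j\frac{1-u_j}{1-q^{n_j}u_j}\Big),$$
where a factor with $n_j=0$ is $1$. We sum over $n$ using Kronecker's identity \cite{Weil},
$$\sum_{n\in\Z}\frac{w^n}{1-q^nu}=\kappa\,\frac{\vartheta(uw)}{\vartheta(u)\vartheta(w)},\qquad\kappa=\prod_{k\ge1}(1-q^k)^2,\quad|q|<|w|<1.$$
On a line bundle $u$, $\Ell$ takes the value $(1-u)\vartheta(yu)/\vartheta(u)$, which is $\vartheta(y)/\kappa$ at $u=1$. Since $[\Omega^1_X(\log D)]=[\Omega^1_X]+\sum(1-u_j)$, we have
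$$\Ell\big(\Omega^1_X(\log D)\big)=\Ell(\Omega^1_X)\prod_j\frac{\vartheta(y)\,\vartheta(u_j)}{\kappa\,(1-u_j)\,\vartheta(yu_j)}.$$
Multiplying, we find
$$\mathcal Z_{X,D}=\chi\Big(X,\ \Ell(\Omega^1_X)\prod_j\frac{\vartheta(y)\,\vartheta(u_jw_j)}{\vartheta(yu_j)\,\vartheta(w_j)}\Big),$$
and Riemann--Roch gives (1).

In weight $k$ we have $n_j\ge-k$ and $F\ge-k$. If all $\ell_j>0$, a given value of $F+\sum\ell_jn_j$ therefore occurs in finitely many sectors. This gives (2).

The first claim of (3) follows from (1), \eqref{res} and (a). For the second we use weak factorisation \cite[Theorem 0.3.1]{AKMW}. It joins any two compactifications by blow-ups and blow-downs whose centres are smooth, lie in the boundary, and have normal crossings with it. The exponents of $\nabla$ follow the rule in (b), and by non-resonance none of them vanishes. So (b) applies at each step.
\end{proof}

\begin{example}
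Let $D\subset\PP^d$, $d\ge2$, be a smooth hypersurface of degree $k>d+1$. Its complement has no volume form, so the topological structure of \cite{Bou} is not available. There is, however, a log connection with $\ell=1-(d+1)/k>0$, and all of Theorems \ref{A} and \ref{B} applies.
\end{example}

When $\ell=0$, the sector $\cA_0$ by itself has a modular property which refines the ellipticity proved in \cite{Bou}.

\begin{theorem}
If $c_1(K_X+D)=0$ in $H^2(X,\Q)$, then $y^{-d/2}\Ell_{X,D}$ is a sum of weak Jacobi forms of index $d/2$ and weights $0,-1,\dots,-d$.
\end{theorem}

\begin{proof}
Let $\mu_i$ be the Chern roots of $T_X(-\log D)$. Riemann--Roch gives
$$y^{-d/2}\Ell_{X,D}=\int_X\Psi\prod_j\frac{D_j}{1-e^{-D_j}},\qquad\Psi(\mu,z,\tau)=\prod_i\frac{\mu_i\,\theta(\mu_i/2\pi i-z)}{\theta(\mu_i/2\pi i)}.$$
The class $\Psi$ is holomorphic in $z$ and is a power series in $q$. Since $\sum\mu_i=0$, the transformation laws of $\theta$ show that it obeys the elliptic law of index $d/2$, and that
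$$\Psi(\mu/\tau,z/\tau,-1/\tau)=\tau^{-d}e^{\pi idz^2/\tau}\Psi(\mu,z,\tau).$$
So its component in $H^{2k}(X)$ is a weak Jacobi form of weight $k-d$.
\end{proof}

\section{Dependence on the compactification}

\subsection{A ring of log pairs}
Let $s_k$ and $s'_k$ be the $k$-th power sums of the Chern roots of $T_X$ and $T_X(-\log D)$. They satisfy $s'_k=s_k-\sum_jD_j^k$. Let $R$ be the graded dual of the Hopf algebra $\Q[s_k,s'_k:k\ge1]$ with primitive generators. Log Chern numbers in dimension $d$ are the linear forms on $R_d$. A projective log pair has a class in $R$, and products of pairs go to products.

The ring $R$ is polynomial, with indecomposables dual to the $s_k,s_k'$. Hence a choice of two elements in each degree $d$ freely generates $R$ provided that their vectors of numbers $(s_d,s_d')$ are independent. This is the analogue of Milnor's criterion. The $\chi_y$ genus gives a ring homomorphism
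$$\chi=\sum_p\chi^pu^{d-p}v^p:R\to\Q[u,v].$$

\begin{proof}[Proof of Theorem \ref{C}(1)]
Take $\PP^d$, $d\ge2$, with its toric boundary. Blow up a point lying on exactly $e\ge1$ components, and add the exceptional divisor $E$ to the boundary. The open part is unchanged. As $E^d=(-1)^{d-1}$, the number $s_d$ changes by $E^d+d(-E)^d=(-1)^{d-1}-d$, and $\sum D_j^d$ changes by $(-1)^{d-1}-e$. So the difference $\mathsf t_{d,e}\in R_d$ of the two pairs has
$$(s_d,s_d')=\big((-1)^{d-1}-d,\ e-d\big).$$
Thus $R$ is freely generated by $(\PP^1,\emptyset)$, $(\PP^1,0+\infty)$, and the $\mathsf t_{d,1},\mathsf t_{d,d}$ with $d\ge2$. In particular it is spanned by classes of pairs. A log Chern number depending only on $X^*$ therefore vanishes on the ideal generated by the $\mathsf t_{d,1},\mathsf t_{d,d}$. This ideal is $\ker\chi$, because $\chi$ sends the two remaining generators to $u-v$ and $u+v$. So the number is a combination of the $\chi^p$. The converse is Deligne's theorem \cite{Del}.
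\end{proof}

\subsection{Flops in the boundary}
Of these blow-ups only $\mathsf t_d:=\mathsf t_{d,d}$ stays among log CY pairs, so we need further examples. Let $d\ge4$ and $k\ge2$. Let $Y=\PP^1\times\PP^{d-1}$, with toric boundary $B$. Choose components $B_1$, pulled back from $\PP^{d-1}$, and $B_2$, pulled back from $\PP^1$. Let $H$ be the pull-back of a general hypersurface of degree $k$ in $\PP^{d-1}$.

Blow up $H\cap B_1$, and then the intersection of the strict transforms of $H$ and $B_2$. Call the result $X_{12}$, and give it the strict transform of $B$ as boundary. Reversing the order gives $X_{21}$. Both pairs are log CY. They also have the same open part. Indeed, let $h,x_1,x_2$ be local equations of $H,B_1,B_2$. Over the complement of the other components of $B$, both open parts are $\operatorname{Spec}\cO_Y[h/x_1x_2]$. Put $\mathsf f_{d,k}=[X_{21}]-[X_{12}]\in R_d$.

\begin{lemma}\label{flop}
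Let $j_1+\dots+j_l=d$, and put $\Phi(t)=\prod_i\big(t^{j_i}+(k-t)^{j_i}-k^{j_i}\big)$. Then
$$s'_{j_1}\cdots s'_{j_l}(\mathsf f_{d,k})=\frac{k\,\Phi(1)}{(k-1)^2}-\frac{\Phi'(0)}{k-1}.$$
\end{lemma}

\begin{proof}
Let $E_i$ be the exceptional divisor over $H\cap B_i$. The blow-ups are toroidal for $B+H$, so they preserve the log tangent bundle of that divisor. Removing $E_1$, $E_2$ and the strict transform of $H$ from the total transform of $B+H$, we get on either variety
$$s_j'=E_1^j+E_2^j+(H-E_1-E_2)^j-H^j.$$
So the integrand is $f(E_1,E_2,H-E_1-E_2)$ for a symmetric polynomial $f$ with $f(t,0,0)=0$ and $f(t,k-t,0)=\Phi(t)$.

For the blow-up $\pi$ of a transverse intersection of divisors $A$ and $A'$, and any polynomial $g$, the Segre class formula gives
$$\pi_*g(E)=\frac{A\,g(A')-A'g(A)}{A-A'},$$
the quotient being taken as a polynomial. On $X_{12}$ apply this with $(A,A')=(H-E_1,B_2)$ and then with $(H,B_1)$. The integrand pushes forward to the polynomial
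$$\frac H{H-B_1-B_2}\Big(f(B_1,B_2,H-B_1-B_2)-\frac{B_2\,f(B_1,H-B_1,0)}{H-B_1}\Big).$$
For $X_{21}$ we exchange the indices. To integrate over $Y$, set $B_1=1$, $H=k$, $B_2=\epsilon$ and take the coefficient of $\epsilon$. The difference becomes
$$\frac k{k-1-\epsilon}\Big(\frac{\epsilon\,\Phi(1)}{k-1}-\frac{\Phi(\epsilon)}{k-\epsilon}\Big),$$
and the lemma follows since $\Phi(0)=0$.
\end{proof}

We need the following cases:
\begin{gather}
s_d'(\mathsf f_{d,2})=4+(d-4)2^{d-1}\ne0,\qquad (s_2')^2(\mathsf f_{4,2})=8,\label{n1}\\
\big(s_6',(s_3')^2\big)(\mathsf f_{6,2})=(68,72),\qquad\big(s_6',(s_3')^2\big)(\mathsf f_{6,3})=(231,243).\label{n2}
\end{gather}

\subsection{Log Calabi--Yau pairs}

\begin{proof}[Proof of Theorem \ref{C}(2) and (3)]
Classes of log CY pairs lie in the subring $R'\subset R$ dual to the quotient by $s_1'$. It is polynomial, with one generator in degree $1$ and two in each higher degree, and the same criterion detects generators. Let $A_1=(\PP^1,0+\infty)$. Let $A_2$ be a K3 surface and $A_3$ a quintic threefold, both with empty boundary. Then $s_2'(A_2)=-48$ and $s_3'(A_3)=-600$. Also $s'_d(\mathsf t_d)=0$ and $s_d(\mathsf t_d)\ne0$. With \eqref{n1} this gives
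$$R'=\Q[A_1,A_2,A_3,\ \mathsf t_d\ (d\ge2),\ \mathsf f_{d,2}\ (d\ge4)].$$
So $R'$ is spanned by log CY pairs. The differences of log CY pairs with isomorphic open parts therefore span an ideal $\mathfrak I\subset\ker\chi|_{R'}$. We must show that equality holds.

Let $\mathfrak I_0\subset\mathfrak I$ be generated by the $\mathsf t_d$ and $\mathsf f_{d,2}$, so that $R'/\mathfrak I_0=\Q[A_1,A_2,A_3]$. We have
$$\chi(A_1)=u+v,\quad\chi(A_2)=2(u+v)^2-24uv,\quad\chi(A_3)=100\,uv(u-v).$$
The first two freely generate the symmetric polynomials. The third is antisymmetric, so its square is symmetric. Hence the kernel of $\chi$ on $R'/\mathfrak I_0$ is generated by a single element of degree $6$. It is thus enough to show that $\mathsf f_{6,3}\notin\mathfrak I_0$.

The numbers $s_6'$ and $(s_3')^2$ vanish on all multiples of the $\mathsf t_d$, because toric pairs have trivial log tangent bundle. They vanish on $R'_4R'_2$ and $R'_5R'_1$ for degree reasons. So they map the degree $6$ part of $\mathfrak I_0$ onto the line through $(68,72)$. By \eqref{n2}, the image of $\mathsf f_{6,3}$ is not on this line. This proves (2).

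For (3), note that $\Ell_{X,D}$ defines a ring homomorphism $R'\to\Q[y^{\pm1}][[q]]$. It equals $(\vartheta(y)/\kappa)^d$ on every toric pair of dimension $d$, so it kills the $\mathsf t_d$. By the above, $\mathsf t_2$ and $\mathsf t_3$ generate $\mathfrak I$ in degrees at most $3$. This proves invariance for $d\le3$.

Now let $d=4$ and write $\mathcal E=\Omega^1_X(\log D)$, so that $\mathcal E^*\cong\wedge^3\mathcal E$. The coefficient of $q^1y^0$ in $\Ell_{X,D}$ is $\chi(\mathcal E)+\chi(\mathcal E^*)+\chi(\mathcal E\otimes\mathcal E^*)$. Since $s_1'=0$, we have
$$(\operatorname{ch}\mathcal E-4)(\operatorname{ch}\mathcal E^*-4)=(s_2')^2/4.$$
The coefficient is therefore $5\chi^1+5\chi^3-16\chi^0+(s_2')^2/4$. By \eqref{n1} its value on $\mathsf f_{4,2}$ is $2$. Hence the character does not vanish on $\mathsf f_{4,2}A_1^{d-4}\in\mathfrak I$ for any $d\ge4$.
\end{proof}

\end{document}
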